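\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\newcommand{\Top}{\mathbf{Top}}
\newcommand{\T}{\mathcal T}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Ob}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\El}{\mathrm{El}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Eqv}{Eqv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Topological models of univalent type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Berg and Garner showed that topological spaces model the identity types
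of Martin-L\"of type theory. We prove that their model carries, up to homotopy,
the rest of univalent type theory as well. The $\infty$-category of all
topological spaces, localised at the genuine homotopy equivalences, is locally
cartesian closed and has $W$-types. Each of its morphisms is classified by a
univalent universe which contains the natural numbers and is closed under
$\Sigma$-, $\Pi$-, $W$- and identity types and under pushouts. No hypothesis is
placed on the spaces, and no large cardinal is used: a fibration between second
countable spaces has a second countable universe.

Together with a recent strictification theorem, which does assume inaccessible
cardinals, this gives strict models of homotopy type theory presenting the
homotopy theory of all spaces of weight below arbitrarily large bounds. We also
show that the words ``up to homotopy'' cannot be removed, and that the Moore
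paths of the original model cannot be replaced by ordinary ones.
\end{abstract}
\maketitle

\section{Introduction}

The idea that types are spaces is usually made precise by first replacing spaces
with something else. Voevodsky's model \cite{KL} lives in simplicial sets, and
sees a topological space only through its weak homotopy type, so that the Cantor
set becomes discrete and the Warsaw circle becomes a point. The topological
model of van den Berg and Garner \cite{BG} is different. Refining the approach
of Awodey and Warren \cite{AW}, they interpret contexts as arbitrary spaces,
dependent types as Hurewicz fibrations, and identity types as spaces of Moore
paths. Their theorem, however, concerns identity types alone. Our aim is to find
out how much more of type theory the model supports.

Later work has added type formers under hypotheses which $\Top$ does not
satisfy. North \cite{North} characterises the weak factorisation systems that
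model $\Sigma$- and identity types, and obtains $\Pi$-types when the relevant
strict dependent products exist. The coherence theorem of Lumsdaine and Warren
\cite{LW} also requires exponentials. Shulman \cite{Sh} constructs univalent
universes in every Grothendieck $\infty$-topos. But $\Top$ is not cartesian
closed, and we shall see that its localisation $\T$ at the homotopy equivalences
is not a Grothendieck $\infty$-topos. What is known for $\Top$ itself is that it
has \emph{weak} dependent products, with no uniqueness in their universal
property \cite{BCRS,CR}. We know of no earlier construction in $\T$ of univalent
universes that contain a given fibration and are closed under the type formers.

Our first result is that $\T$ is locally cartesian closed and has $W$-types. We
use the weak dependent products supplied by Scott's graph model \cite{Scott}.
These turn out to be fibrations in the weak sense of Dold \cite{Dold}, and their
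failure of uniqueness disappears up to homotopy. In the language of \cite{BM},
they give homotopy $\Pi$-types and not merely weak ones.

Our second and principal result, which completes Theorem~\ref{main}, is that
every morphism of $\T$ is classified by a univalent universe closed under all
the type formers. The usual recipe is to classify all fibrations whose fibres
are smaller than some cardinal, and in $\T$ this fails even for fibres with at
most one point. Instead we generate a space of codes inductively, as Beeson
\cite{Beeson} and Allen \cite{Allen} did in realisability, adding a rule which
glues codes along an interval; compare Shulman's proposal of higher
inductive-recursive universes \cite{ShIR}. The difficulty is to prove that the
decoding family is a weak fibration. Induction on the rank of a code does not
suffice, because the rank is not locally bounded in any useful way. We use the
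compactness of the interval to obtain a well-founded relation on \emph{paths} of
codes, and the recursion theorem of the graph model to make the resulting
transport continuous. Univalence is then obtained from the join construction
\cite{Rijke,Uemura}.

Thirdly, we show that the theorem cannot be sharpened in the obvious ways. The
model of \cite{BG} has no $\Pi$-types whose abstraction commutes with
substitution, and no one universe classifies all subobjects. We also consider
the question in \cite{BG} of whether a refined notion of model could accommodate
the naive path space $X^{[0,1]}$. It cannot, if all spaces are to be types and
the identity rules of that paper are kept.

Our results have some limitations. The main theorem is proved in ZFC, but it is
a statement about an $\infty$-category. To obtain a strict model of the syntax,
in Corollary~\ref{strict}, we quote a recent theorem of Petrowitsch \cite{Pet},
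which assumes inaccessible cardinals. We do not claim definitional computation
rules for the natural numbers, $W$-types or pushouts in that model. Nor do we
treat the simplicial model of \cite{BG}.

Section~\ref{sec:statement} fixes the setting and states the main theorem.
Section~\ref{sec:transport} develops a parametrised notion of weak fibration,
and Section~\ref{sec:families} constructs dependent products and $W$-types. The
space of codes is built in Section~\ref{sec:codes} and made univalent in
Section~\ref{sec:univalence}. Section~\ref{sec:obstructions} contains the
negative results.

\section{The homotopy theory of the topological model}\label{sec:statement}
Here we describe the $\infty$-category presented by the topological model, and
say what it means for it to have universes.

\subsection{Spaces up to homotopy equivalence}
Spaces are arbitrary topological spaces. We write $I=[0,1]$, and give $X^I$ the
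compact-open topology. A map is \emph{initial} if its domain has the induced
topology. A \emph{fibre equivalence} over $Z$ is a homotopy equivalence in which
both maps and both homotopies lie over $Z$. A \emph{weak fibration} is a map
which is fibre equivalent to a Hurewicz fibration.

The types of the model of \cite{BG} are maps equipped with a lifting operation
for Moore paths. The maps admitting one are the Hurewicz fibrations \cite{BR},
and two terms are propositionally equal just when they are homotopic over their
context. So the model presents the $\infty$-category $\T$ obtained from $\Top$
by inverting the homotopy equivalences. Since this underlies Str\o m's model
structure \cite{Strom}, in which every space is fibrant and cofibrant, we have
the following standard facts (see \cite[Chapter 7]{Cis}).
\begin{enumerate}[(T1)]
\item $\T$ has small limits and colimits, given by homotopy limits and colimits.
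Each of its morphisms is represented by a continuous map.
\item Each object of $\T/Z$ is represented by a Hurewicz fibration, namely a
mapping path space. Weak fibrations are equivalent in $\T/Z$ just when they are
fibre equivalent. The strict pullback of a weak fibration represents its base
change.
\item If $Y$ is a space over $Z$ and $E\to Z$ is a weak fibration, the mapping
space from $Y$ to $E$ in $\T/Z$ is the Kan complex
$\Hom_Z(Y\times\Delta^\bullet,E)$.
\end{enumerate}
For an infinite cardinal $\lambda$, let $\T_\lambda\subset\T$ be the full
subcategory of spaces homotopy equivalent to one of weight at most $\lambda$,
that is, to one with a base of at most $\lambda$ open sets. This bound on the
weight is preserved by subspaces, finite products, path spaces and countable
sums. So $\T_\lambda$ is closed under finite limits and countable coproducts.

\subsection{Universes}
Let $B\to A\to Z$ be morphisms of a locally cartesian closed $\infty$-category.
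By a \emph{$W$-type} for them we mean an object $W$ over $Z$, with a morphism
$\sup\colon\sum_{a:A}W^{B(a)}\to W$ over $Z$, which satisfies the following
induction principle after any base change. For each $C\to W$ and each family of
morphisms $\sigma_{a,f}\colon\prod_{b:B(a)}C(fb)\to C(\sup(a,f))$, there is a
section $s$ of $C$ with a homotopy $s(\sup(a,f))\simeq\sigma_{a,f}(s\circ f)$.
See \cite{AGS} for the relation with initial algebras.

A morphism $p\colon P\to Y$ is \emph{univalent} if, for every $Z$, base change
embeds the mapping space from $Z$ to $Y$ as a union of components of the
$\infty$-groupoid of objects over $Z$. Equivalences between two objects of a
slice are represented by an object built from finite limits and dependent
products, and $p$ is univalent just when the canonical map from $Y$ to the
object of equivalences between its two base changes to $Y\times Y$ is
invertible. For these facts see \cite{GK} and \cite[\S2.4]{Pet}.

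\begin{Defn}\label{universe}
A \emph{universe} in $\T$ is a univalent morphism whose class $\Sm$ of base
changes has the following properties.
\begin{enumerate}[(i)]
\item It contains $\emptyset\to1$, $1\to1$ and $\N\to1$.
\item If it contains $B\to A$ and $A\to Z$, then it contains their composite,
their dependent product, their $W$-type, and the diagonal $A\to A\times_ZA$.
\item The objects of $\T/Z$ which lie in $\Sm$ are closed under pushouts.
\end{enumerate}
\end{Defn}

\begin{Thm}\label{main}
The $\infty$-category $\T$ is locally cartesian closed and has $W$-types, and
each of its morphisms is a base change of a universe.

Moreover, for every infinite cardinal $\lambda$, the subcategory $\T_\lambda$ is
closed under dependent products, $W$-types and pushouts, and each of its
morphisms is a base change of a universe lying in $\T_\lambda$.
\end{Thm}

The proof occupies Sections~\ref{sec:transport}--\ref{sec:univalence}. In
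particular, $\T$ and each $\T_\lambda$ are elementary $\infty$-toposes in the
sense of \cite[Definition 2.16]{Pet}, which does not ask for a subobject
classifier.

\subsection{Strict models}
The following is part of \cite[Theorem 5.30]{Pet}. A closely related theorem was
proved independently by Maruyama \cite{Mar}.

\begin{Thm}[Petrowitsch]\label{pet}
Assume that there are sufficiently many inaccessible cardinals
\cite[Assumption 5.17]{Pet}. Let $\mathcal C$ be a small, finitely complete,
locally cartesian closed $\infty$-category with univalent morphisms
$p_n\colon P_n\to Y_n$ for $n\in\N$. Suppose that the class $\Sm_n$ of base
changes of $p_n$ contains $1\to1$ and is closed under composition, diagonals and
dependent products; that $p_n$ and $Y_n\to1$ lie in $\Sm_{n+1}$; and that every
morphism lies in some $\Sm_n$.

Then $\mathcal C$ is equivalent to the localisation of a \emph{model of homotopy
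type theory}: a contextual category with unit, $\Sigma$- and intensional
identity types, $\Pi$-types with the $\eta$-rule and function extensionality,
and a cumulative hierarchy of univalent universes containing every type.
\end{Thm}

\begin{Cor}\label{strict}
Under the same assumption, let $\kappa$ be an uncountable strong limit cardinal
of countable cofinality, such as $\beth_\omega$. There is a model of homotopy
type theory whose localisation is the full subcategory of $\T$ on all spaces of
weight less than $\kappa$.
\end{Cor}
\begin{proof}
Choose infinite cardinals $\lambda_n$ cofinal in $\kappa$. Every object of
$\T_{\lambda_n}$ is equivalent to one of the $2^{2^{\lambda_n}}<\kappa$
subspaces $X$ of the space $\mathcal P(\lambda_n)$ of Section~\ref{sec:graph}.
Form the sum of all these maps $X\to1$ together with, if $n>0$, the maps
$p_{n-1}$ and $Y_{n-1}\to1$. Theorem~\ref{main} gives a universe $p_n$ of weight
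less than $\kappa$ classifying this sum, and hence each summand. Any morphism
$X\to Y$ of $\T_{\lambda_n}$ factors through $X\times Y$ as a base change of the
diagonal of $Y$ followed by a base change of $X\to1$, and so lies in $\Sm_n$.
Thus Theorem~\ref{pet} applies to $\bigcup_n\T_{\lambda_n}$.
\end{proof}

\section{Transport}\label{sec:transport}
We shall meet maps which behave like fibrations only in certain directions. This
section sets up a parametrised form of the transport structures of \cite{BM},
and proves the closure properties that we need.

\subsection{Fibrancy relative to a parameter space}
For a path $\gamma$ and $a,b\in I$, write $\gamma_{a,b}$ for the path
$r\mapsto\gamma((1-r)a+rb)$. If $X$ is a space over $S$, an \emph{$S$-path} in
$X$ is a path whose image in $S$ is constant. The $S$-paths form a subspace of
$X^I$.

\begin{Defn}
A map $E\to X$ is \emph{$S$-fibrant} if it admits
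\begin{itemize}
\item a continuous \emph{transport} $c(\gamma,e)\in E_{\gamma(1)}$, defined for
$S$-paths $\gamma$ and points $e\in E_{\gamma(0)}$;
\item a \emph{unit homotopy} over $X$, from the identity of $E$ to
$e\mapsto c(\const,e)$.
\end{itemize}
\end{Defn}

Given these data, let $\ell(\gamma,e)$ be the path which follows first the unit
homotopy at $e$ and then $r\mapsto c(\gamma_{0,r},e)$. It is an $S$-path from
$e$ to $c(\gamma,e)$, it is continuous in $(\gamma,e)$, and it stays in one
fibre over $X$ when $\gamma$ is constant.

\begin{Lemma}\label{basic}
\leavevmode
\begin{enumerate}[(a)]
\item $S$-fibrant maps are stable under fibre equivalence, pullback and
composition.
\item When $S$ is a point, they are the weak fibrations. Weak fibrations are
$S$-fibrant for every $S$.
\item A map $E\to S\times I$ is $S$-fibrant if and only if it is fibre
equivalent to $E_0\times I$, where $E_0$ is its restriction to $S\times\{0\}$.
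\end{enumerate}
\end{Lemma}
\begin{proof}
(a) A transport can be conjugated by a fibre equivalence, or pulled back. For
$B\to A\to X$ and $b\in B$ over $a\in A$, put $\alpha=\ell^A(\gamma,a)$ and
$c(\gamma,b)=c^B(\alpha,b)$. For constant $\gamma$, the path $\ell^B(\alpha,b)$
gives the unit homotopy.

(b) A lifting function for a Hurewicz fibration gives a transport and a unit
homotopy, so weak fibrations have them by (a). Conversely, a transport is a map
to $E$ from the mapping path space $E\times_XX^I$. It is inverse over $X$ to
$e\mapsto(e,\const)$, by the unit homotopy and the homotopy
$r\mapsto(c(\gamma_{0,r},e),\gamma_{r,1})$.

(c) A product $E_0\times I$ has an evident transport. Conversely, let $c_{r,s}$
be transport along the segment of $I$ from $r$ to $s$. Letting $r$ run from $0$
to $s$ in $c_{r,s}c_{s,r}$ and in $c_{r,0}c_{0,r}$, and using the unit homotopy,
shows that $c_{0,s}$ and $c_{s,0}$ define inverse fibre equivalences.
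\end{proof}

When $S$ is a point, the next lemma is a case of Dold's local-to-global theorem
\cite{Dold}.

\begin{Lemma}\label{local}
Let $t\colon X\to I$ be continuous. If $E\to X$ is $S$-fibrant over
$X_0=\{t<1\}$ and over $X_1=\{t>0\}$, then it is $S$-fibrant.
\end{Lemma}
\begin{proof}
Let $\ell_i$ be the lifting operation over $X_i$. Fix continuous functions
$\rho,\omega_0,\omega_1\colon I\to I$ such that $\rho$ is $1$ on $[0,\frac38]$
and $0$ on $[\frac58,1]$; $\omega_0$ is $1$ on $[0,\frac58]$ and $0$ on
$[\frac34,1]$; and $\omega_1(r)=\omega_0(1-r)$. For an $S$-path $\gamma$, let
$\varepsilon>0$ be the unique solution of
\[
\varepsilon+\max_{|r-s|\le\varepsilon}|t\gamma(r)-t\gamma(s)|=\tfrac18 .
\]
It is continuous in $\gamma$, since the left side is jointly continuous and
strictly increasing in $\varepsilon$. For $n\ge0$ and $i\in\{0,1\}$ put
\begin{gather*}
a_n=\min(n\varepsilon,1),\qquad t_n=t\gamma(a_n),\qquad
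m_n=a_n+\rho(t_n)(a_{n+1}-a_n),\\
w_{n,i}=\omega_i(t_n)\max(0,\min(1,2-n\varepsilon)).
\end{gather*}
Starting from $e\in E_{\gamma(0)}$, apply in turn, for $n=0,1,2,\dots$, the two
operations
\[
e\mapsto\ell_0(\gamma_{a_n,m_n},e)(w_{n,0}),\qquad
e\mapsto\ell_1(\gamma_{m_n,a_{n+1}},e)(w_{n,1}).
\]
The first formula is used when $t_n\le\frac34$, in which case its path lies in
$X_0$. When $t_n\ge\frac34$ we use the identity instead, and the two agree at
$t_n=\frac34$. Likewise the second formula is used when $t_n\ge\frac14$, and the
identity when $t_n\le\frac14$.

If a weight $w_{n,i}$ is less than $1$, the corresponding subinterval is a
single point. So each operation ends in the fibre where the next begins. All
operations with $n\varepsilon\ge2$ are identities, so that the composite is
locally finite and defines a continuous transport. For constant $\gamma$,
multiplying every weight by a parameter in $I$ gives the unit homotopy.
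\end{proof}

\subsection{Path spaces and cylinders}
Given $A\to Z$ with sections $x$ and $y$, let $\Path(A,x,y)\subset Z\times A^I$
consist of the pairs $(z,p)$ with $p$ a path in $A_z$ from $x(z)$ to $y(z)$.

Given a span $A_0\leftarrow C\to A_1$ over $Z$, let $\Cyl(A_0,C,A_1)$ be the set
$A_0\sqcup(C\times(0,1))\sqcup A_1$. It has a height function $t$ with values in
$I$, and projections to $A_0$, $C$ and $A_1$ defined on $\{t<1\}$, $\{0<t<1\}$
and $\{t>0\}$ respectively. We give it the coarsest topology making these four
maps continuous. The identity map to it from the usual double mapping cylinder
is a fibre equivalence over $Z$, with an inverse given by reparametrising $t$ so
as to collapse $[0,\frac13]$ and $[\frac23,1]$. So $\Cyl$ represents the pushout
in $\T$, and $\T_\lambda$ is closed under pushouts. Both $\Path$ and $\Cyl$
commute with pullback in $Z$.

\begin{Lemma}\label{pathcyl}
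Let $Z=S\times I$. If $A$, $A_0$, $A_1$ and $C$ are $S$-fibrant over $Z$, then
so are $\Path(A,x,y)$ and $\Cyl(A_0,C,A_1)$.
\end{Lemma}
\begin{proof}
The usual homotopy invariance of path spaces and double mapping cylinders holds
over $Z$, by the same formulae. So we may replace the spaces by fibre equivalent
ones, and the maps by ones homotopic over $Z$. By Lemma~\ref{basic}(c) we may
then assume that all the spaces are products with $I$. A map
$E\times I\to E'\times I$ over $Z$ is homotopic over $Z$ to the product with $I$
of its restriction to $0$; this includes sections, by taking $E=S$. So we may
assume that the whole diagram is a product with $I$, and then so is the result.
\end{proof}

We also need a form of Mather's first cube theorem \cite{Mather}.

\begin{Lemma}\label{cube}
Let $g_i\colon C\to Y_i$ be maps and $P_i\to Y_i$ Hurewicz fibrations, for
$i=0,1$, and let $\varphi\colon g_0^*P_0\to g_1^*P_1$ be a fibre equivalence.
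There is a weak fibration $P\to\Cyl(Y_0,C,Y_1)$ which restricts to $P_i$ over
$Y_i$ and induces $\varphi$ along $C\times I$, up to homotopy over $C$. If the
given spaces have weight at most $\lambda$, then so does $P$.
\end{Lemma}
\begin{proof}
Let $R$ be the mapping path space of
$(1,\varphi)\colon g_0^*P_0\to g_0^*P_0\times_Cg_1^*P_1$. Each
$R\to g_i^*P_i$ is a Hurewicz fibration and a homotopy equivalence, and so has a
section onto which $R$ deforms over $g_i^*P_i$. Put $P=\Cyl(P_0,R,P_1)$.

Over $\{t<1\}$ there is a projection from $P$ to the pullback of $P_0$. Extend
the section and the deformation by the identity over $t=0$. They remain
continuous, since they do not alter $t$ or the projection to $P_0$, while the
other two projections are defined only where $t>0$. So $P$ is a weak fibration
over $\{t<1\}$, and symmetrically over $\{t>0\}$, and Lemma~\ref{local} applies.
The map $R\times I\to P$ identifies the induced equivalence with $\varphi$.
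\end{proof}

\section{Families over the graph model}\label{sec:families}
In this section we represent fibrations as families of subsets of one fixed
space, and use this to construct dependent products and $W$-types.

\subsection{The graph model}\label{sec:graph}
Fix an infinite cardinal $\lambda$. Let $D=\mathcal P(\lambda)$, with the
topology generated by the sets $\{x:\xi\in x\}$ for $\xi\in\lambda$. This is a
$T_0$ space of weight $\lambda$. Any space of weight at most $\lambda$ has an
initial map to $D$, which records the basic open sets containing a point; for a
$T_0$ space this is an embedding. We fix embeddings of $\N$, $I$ and $D^I$ into
$D$ and suppress them from the notation. We also fix a homeomorphism
$\tup{-,-}\colon D\times D\to D$, and nest longer tuples to the right. A
continuous map to $D$ from an open subspace extends continuously by the value
$\emptyset$.

Choose a bijection $(F,\xi)\mapsto[F,\xi]$ to $\lambda$ from the set of pairs
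with $F\subset\lambda$ finite and $\xi\in\lambda$. Define \emph{application} by
\[
x\cdot y=\{\xi:[F,\xi]\in x\text{ for some finite }F\subset y\}.
\]
It is continuous, and $(x\cup x')\cdot y=x\cdot y\cup x'\cdot y$. The next lemma
is essentially due to Scott \cite{Scott}.

\begin{Lemma}\label{scott}
Let $Z$ be any space.
\begin{enumerate}[(a)]
\item \emph{(Abstraction.)} For each subspace $T\subset Z\times D$ and
continuous $\varphi\colon T\to D$, there is a continuous $f\colon Z\to D$ with
$f(z)\cdot d=\varphi(z,d)$ for all $(z,d)\in T$.
\item \emph{(Recursion.)} For each subspace $T\subset Z\times D\times D$ and
continuous $\varphi\colon T\to D$, there is a continuous $k\colon Z\to D$ with
$k(z)\cdot d=\varphi(z,k(z),d)$ whenever $(z,k(z),d)\in T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Put $[F,\xi]\in f(z)$ if $z$ has an open neighbourhood $N$ such that
$\xi\in\varphi(z',d)$ for all $(z',d)\in T$ with $z'\in N$ and $F\subset d$.
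This is an open condition on $z$. On $T$ we clearly have
$f(z)\cdot d\subset\varphi(z,d)$, and continuity of $\varphi$ gives the reverse
inclusion.

(b) By (a) there is a continuous $\Theta\colon Z\times D\to D$ with
$\Theta(z,k)\cdot d=\varphi(z,k,d)$ on $T$. Put $k_0(z)=\emptyset$ and
$k_{n+1}(z)=\Theta(z,k_n(z))$. Continuous maps $D\to D$ are monotone and
preserve unions of increasing sequences. So the continuous map
$k=\bigcup_nk_n$ satisfies $k(z)=\Theta(z,k(z))$.
\end{proof}

A \emph{family} over $Z$ is any subspace $A\subset Z\times D$. We regard its
fibres $A_z$ as subsets of $D$, and name a point by its coordinate in $D$ when
$z$ is understood. Every map $P\to Z$ with $P$ of weight at most $\lambda$ is
fibre equivalent to a family. Indeed, there is an initial map $P\to Z\times D$
over $Z$, and any set-theoretic section of the surjection onto its image is
continuous and is a fibre homotopy inverse.

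For $A,B\subset D$, let $\Eqv(A,B)$ be the set of $\tup{f,g,H,K}$ such that
$f\cdot{-}$ maps $A$ to $B$, $g\cdot{-}$ maps $B$ to $A$, and
$(a,r)\mapsto H\cdot\tup{a,r}$ and $(b,r)\mapsto K\cdot\tup{b,r}$ are
homotopies, in $A$ and in $B$, from the identities to the two composites.
Abstraction gives at once:

\begin{Lemma}\label{eqv}
Families $A$ and $B$ over $Z$ are fibre equivalent if and only if there is a
continuous $e\colon Z\to D$ with $e(z)\in\Eqv(A_z,B_z)$ for all $z$. \qed
\end{Lemma}

For $A\subset D$ and sets $B_a\subset D$ indexed by $a\in A$, define
\begin{align*}
\Sigma(A,B)&=\{\tup{a,b}:a\in A,\ b\in B_a\},\\
\Pi(A,B)&=\{f\in D:f\cdot a\in B_a\text{ for all }a\in A\}.
\end{align*}
Let $W(A,B)$ be the least set $W\subset D$ which contains $\tup{a,f}$ whenever
$a\in A$ and $f\cdot b\in W$ for all $b\in B_a$. For $x,y\in A$, let
$\Path(A,x,y)\subset D^I\subset D$ be the set of paths in $A$ from $x$ to $y$.
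For $A_0,C,A_1\subset D$ and $f_i\in D$ with $f_i\cdot C\subset A_i$, let
$\Cyl(A_0,C,A_1)\subset D$ consist of the points
\[
\tup{0,x_0,\emptyset,\emptyset},\qquad
\tup{t,f_0\cdot x,x,f_1\cdot x},\qquad
\tup{1,\emptyset,\emptyset,x_1},
\]
where $x_i\in A_i$, $x\in C$, $0<t<1$, and the first coordinate is read in $I$.

Applied fibrewise, these give operations on families which commute with
pullback. If $A$ is a family over $Z$ and $B$ a family over $A$, then
$\Sigma(A,B)\cong B$ over $Z$. If $x$, $y$ and the $f_i$ vary continuously, then
$\Path$ and $\Cyl$ give the spaces of the same names in
Section~\ref{sec:transport}.

\subsection{Dependent products}
Let $A$ be a family over $Z$ and $B$ a family over $A$, and put $\Pi=\Pi(A,B)$.
A map $g\colon Y\to\Pi$ over $Z$ determines a map
$g^\sharp\colon Y\times_ZA\to B$ over $A$, by $g^\sharp(y,a)=g(y)\cdot a$.

\begin{Lemma}\label{pi}
\leavevmode
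\begin{enumerate}[(a)]
\item Every map $Y\times_ZA\to B$ over $A$ has the form $g^\sharp$.
\item If $g_0^\sharp=g_1^\sharp$, there is a homotopy $g_r$ over $Z$ from $g_0$
to $g_1$ with $g_r^\sharp$ independent of $r$.
\item If $g_0^\sharp$ and $g_1^\sharp$ are homotopic over $A$, then $g_0$ and
$g_1$ are homotopic over $Z$.
\item If $A\to Z$ and $B\to A$ are $S$-fibrant, then so is $\Pi\to Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is abstraction. For (b), put $g_r=g_0\cup g_1$ for $0<r<1$. This is
continuous, because $\xi\in g_r(y)$ holds just when either $r<1$ and
$\xi\in g_0(y)$, or $r>0$ and $\xi\in g_1(y)$. For (c), apply (a) to $Y\times I$
and then (b) at the two ends.

For (d), take an $S$-path $\gamma$ in $Z$ and $f\in\Pi_{\gamma(0)}$. For
$a\in A_{\gamma(1)}$, let $\alpha$ be the reverse of $\ell^A(\gamma_{1,0},a)$.
By (a) there is a continuous $c$ with
\[
c(\gamma,f)\cdot a=c^B(\alpha,f\cdot\alpha(0)).
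\]
When $\gamma$ is constant, $r\mapsto c^B(\alpha_{r,1},f\cdot\alpha(r))$ is a
path in $B_a$ from this point to $c^B(\const,f\cdot a)$, which the unit homotopy
of $B$ joins to $f\cdot a$. Now (c) supplies a unit homotopy for $c$.
\end{proof}

\begin{Prop}\label{lccc}
If $A\to Z$ and $B\to A$ are weak fibrations, then $\Pi(A,B)$ is their dependent
product in $\T$. Hence $\T$ is locally cartesian closed, and $\T_\lambda$ is
closed under dependent products.
\end{Prop}
\begin{proof}
By Lemma~\ref{pi}(d), $\Pi\to Z$ is a weak fibration. So by (T2) and (T3) we
must show, for each space $Y$ over $Z$, that
\[
(-)^\sharp\colon\Hom_Z(Y\times\Delta^\bullet,\Pi)\longrightarrow
\Hom_A((Y\times_ZA)\times\Delta^\bullet,B)
\]
is a weak equivalence. Suppose given $g\colon Y\times\partial\Delta^n\to\Pi$
over $Z$ and an extension of $g^\sharp$ to $\Delta^n$. By Lemma~\ref{pi}(a) the
extension is $h^\sharp$ for some $h\colon Y\times\Delta^n\to\Pi$. By (b), the
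boundary of $h$ is joined to $g$ by a homotopy whose image under $(-)^\sharp$ is
constant. This lifting property, for all $n\ge0$, implies that $(-)^\sharp$ is a
weak equivalence.

Finally, by (T2) any composable pair of morphisms of $\T_\lambda$ is represented
by families which are weak fibrations, with $Z$ of weight at most $\lambda$.
Then $\Pi\subset Z\times D$ also has weight at most $\lambda$. Every composable
pair in $\T$ lies in some $\T_\lambda$.
\end{proof}

\subsection{$W$-types}
With $A$ and $B$ as before, put $W=W(A,B)$. For a family $C$ over $W$, let
$\tilde C$ be the space of triples $(z,w,g)$ with $w=\tup{a,f}\in W_z$ and
$g\cdot b\in C_{z,f\cdot b}$ for all $b\in B_{z,a}$.

\begin{Lemma}\label{wrec}
For each map $\sigma\colon\tilde C\to C$ over $W$, there are a section $s$ of
$C$ and a continuous $g\colon W\to D$ such that, for $w=\tup{a,f}\in W_z$ and
$b\in B_{z,a}$,
\[
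g(z,w)\cdot b=s(z,f\cdot b)\qquad\text{and}\qquad s(z,w)=\sigma(z,w,g(z,w)).
\]
\end{Lemma}
\begin{proof}
By abstraction choose a continuous $G$ with
$G(k,\tup{a,f})\cdot b=k\cdot(f\cdot b)$. By recursion choose $k\colon Z\to D$
with $k(z)\cdot w=\sigma(z,w,G(k(z),w))$ whenever the right side is defined. By
induction on $w\in W_z$, it is always defined, and $k(z)\cdot w\in C_{z,w}$. Put
$s(z,w)=k(z)\cdot w$ and $g(z,w)=G(k(z),w)$.
\end{proof}

The same proof works for $C\subset W\times D'$, where
$D'=\mathcal P(\lambda')\supset D$ and $\lambda'\ge\lambda$. One takes $k$ and
$g$ in $D'$, and applies them by the application of $D'$.

\begin{Lemma}\label{wfib}
If $A\to Z$ and $B\to A$ are $S$-fibrant, then so is $W\to Z$.
\end{Lemma}
\begin{proof}
For an $S$-path $\gamma$ in $Z$ and $a\in A_{\gamma(0)}$, put
$\alpha=\ell^A(\gamma,a)$, and let $\beta_r\colon B_{\alpha(r)}\to B_{\alpha(0)}$
be transport along $\alpha_{r,0}$. Apply Lemma~\ref{wrec} over the space of
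$S$-paths, to the trees $W_{\gamma(0)}$ and the family
$C_{\gamma,w}=W_{\gamma(1)}$. We take
$\sigma(\gamma,\tup{a,f},g)=\tup{\alpha(1),h}$, where $h$ is chosen by
abstraction so that $h\cdot b=g\cdot\beta_1(b)$. This gives a continuous
transport satisfying
\[
c(\gamma,\tup{a,f})=\tup{\alpha(1),h},\qquad
h\cdot b=c(\gamma,f\cdot\beta_1(b))\quad\text{for }b\in B_{\alpha(1)}.
\]

Now let $\gamma$ be constant at $z$, and write $c_0=c(\const,-)$. A unit
homotopy is a section of the family $C_{z,w}=\Path(W_z,w,c_0w)$. By
Lemma~\ref{wrec}, it suffices to produce a path from $w=\tup{a,f}$ to $c_0w$,
continuously in $(z,w,g)$, given paths $g\cdot b$ from $f\cdot b$ to
$c_0(f\cdot b)$.

Choose $h_r$ by abstraction so that $h_r\cdot b=c_0(f\cdot\beta_r(b))$ for
$b\in B_{\alpha(r)}$. Then $r\mapsto\tup{\alpha(r),h_r}$ is a path in $W_z$. The
path $g\cdot b$ and the unit homotopy of $B$ join $f\cdot b$ to $h_0\cdot b$. So
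Lemma~\ref{pi}(c), with parameter space $\tilde C$, joins $\tup{a,f}$ to
$\tup{a,h_0}$. Likewise Lemma~\ref{pi}(b) joins $\tup{\alpha(1),h_1}$ to
$\tup{\alpha(1),h}=c_0w$. We concatenate these three paths.
\end{proof}

\begin{Prop}\label{wtypes}
If $A\to Z$ and $B\to A$ are weak fibrations, then $W(A,B)$ is their $W$-type in
$\T$. Hence $\T$ has $W$-types, and $\T_\lambda$ is closed under them.
\end{Prop}
\begin{proof}
By Lemma~\ref{wfib}, $W\to Z$ is a weak fibration. By Proposition~\ref{lccc},
$\sum_aW^{B(a)}$ is represented by $\Sigma(A,\Pi(B,W))=W$, so we may take $\sup$
to be the identity. Any object over $W$ is represented by a weak fibration
$C\subset W\times D'$, for large enough $\lambda'$. By Proposition~\ref{lccc}
for $D'$, the space $\tilde C$ represents $\prod_bC(fb)$. So Lemma~\ref{wrec} is
the induction principle. It holds after base change because the construction
commutes with pullback.
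\end{proof}

\section{A space of codes}\label{sec:codes}
We now enlarge a given fibration to one whose base changes are closed under the
type formers and under gluing. Univalence is postponed to the next section.

\subsection{The inductive definition}
Fix a morphism $q$ of $\T_\lambda$. Represent it by a family $E$ which is a weak
fibration over a space $Q$ of weight at most $\lambda$, and choose an initial
map $j\colon Q\to D$. A \emph{code} is a pair $u=(|u|,\El_u)$ with $|u|\in D$
and $\El_u\subset D$.

\begin{Defn}\label{rules}
Let $U$ be the least set of codes closed under the following rules.
\begin{itemize}
\item[(0)] For $x\in Q$, it contains $(\tup{0,j(x)},E_x)$.
\item[(1--3)] If $(a,A)\in U$, $b\in D$, and $(b\cdot x,B_x)\in U$ for all
$x\in A$, then it contains
\[
(\tup{1,a,b},\Sigma(A,B)),\quad(\tup{2,a,b},\Pi(A,B)),\quad
(\tup{3,a,b},W(A,B)).
\]
\item[(4)] If $(a,A)\in U$ and $x,y\in A$, it contains
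$(\tup{4,a,x,y},\Path(A,x,y))$.
\item[(5)] If $(a_0,A_0),(c,C),(a_1,A_1)\in U$ and $f_i\cdot C\subset A_i$, it
contains
\[
(\tup{5,a_0,c,a_1,f_0,f_1},\Cyl(A_0,C,A_1)).
\]
\item[(6)] Let $F\subset D$, $t\in I$ and $a_0,e_0,a_1,e_1\in D$. Suppose that
for each $i\in\{0,1\}$ with $t\ne1-i$ there is a code $(a_i,A_i)\in U$ with
$e_i\in\Eqv(F,A_i)$. Then $U$ contains $(\tup{6,t,a_0,e_0,a_1,e_1},F)$.
\end{itemize}
Give $U$ the topology induced by $u\mapsto|u|$, and let $\El$ be the family over
$U$ with fibres $\El_u$.
\end{Defn}

Both $U$ and $\El$ have weight at most $\lambda$. A function $v$ into $U$ is
continuous as soon as $|v|$ is, with no condition on the sets $\El_v$. The set
$U$ is reached by transfinite iteration of the rules, and we write $\rk u$ for
the first stage at which $u$ appears. For each $u$ we choose, once and for all,
an instance of a rule which derives $u$ from codes of smaller rank. The first
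coordinate of $|u|$, its \emph{tag}, says which rule this is.

\subsection{Fibrancy}
The main step in the proof of Theorem~\ref{main} is the following.

\begin{Prop}\label{fibrant}
The map $\El\to U$ is a weak fibration.
\end{Prop}

We prepare for the proof with two lemmas. For paths $\delta$ and $\gamma$ in
$U$, write $\delta\prec\gamma$ if there is a continuous $\theta\colon I\to I$
with $\rk\delta(s)<\rk\gamma(\theta(s))$ for all $s$.

\begin{Lemma}\label{wf}
The relation $\prec$ is well-founded.
\end{Lemma}
\begin{proof}
Suppose that $\gamma_{n+1}\prec\gamma_n$ for all $n$, as witnessed by
$\theta_n$. For each $N$, the sequences $(s_n)\in I^{\N}$ with
$s_n=\theta_n(s_{n+1})$ for $n<N$ form a non-empty closed set. By compactness,
some sequence satisfies all these equations. Then the ordinals
$\rk\gamma_n(s_n)$ decrease strictly, which is impossible.
\end{proof}

A path $\gamma$ in $U$ gives a point $|\gamma|\in D^I\subset D$. Say that
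$k\in D$ \emph{trivialises} $\gamma$ if
\[
k\cdot\tup{|\gamma|,s}\in\Eqv(\El_{\gamma(0)},\El_{\gamma(s)})
\qquad\text{for all }s\in I.
\]

\begin{Lemma}\label{triv}
Let $X$ be a space over $S$, and let $v\colon X\to U$ and $k\colon S\to D$ be
continuous. Suppose that $k(\sigma)$ trivialises $v\beta$ whenever $\beta$ is a
path in $X$ lying over $\sigma\in S$. Then $v^*\El\to X$ is $S$-fibrant.
\end{Lemma}
\begin{proof}
Write $k(\sigma)\cdot\tup{|v\beta|,s}=\tup{f_s,g_s,H_s,K_s}$, which is
continuous in $(\beta,s)$. Put $c(\beta,e)=f_1\cdot(g_0\cdot e)$. For constant
$\beta$, the unit homotopy follows $K_0$ from $e$ to $f_0\cdot(g_0\cdot e)$, and
then $s\mapsto f_s\cdot(g_0\cdot e)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fibrant}]
By Lemma~\ref{triv} with $S$ a point, it suffices to find a single $k$ which
trivialises every path. We shall carry out the inductive step continuously in
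all of its data, and then take a fixed point.

Let $S$ be the set of pairs $(k,\gamma)$ such that $\gamma$ is a path in $U$ and
$k\in D$ trivialises every $\delta\prec\gamma$. Give $S$ the topology induced by
$(k,\gamma)\mapsto(k,|\gamma|)$. Put $Z=S\times I$, and let $u\colon Z\to U$ be
the continuous map $u(k,\gamma,s)=\gamma(s)$. We first observe:
\begin{itemize}
\item[$(*)$] Let $X$ be a space over $Z$, and let $v\colon X\to U$ be
continuous, with $\rk v(x)<\rk u(z)$ whenever $x$ lies over $z$. Then
$v^*\El\to X$ is $S$-fibrant.
\end{itemize}
Indeed, a path $\beta$ in $X$ over $(k,\gamma)$ projects to a path $\theta$ in
$I$, which witnesses $v\beta\prec\gamma$. So $k$ trivialises $v\beta$, and
Lemma~\ref{triv} applies.

We claim that $u^*\El\to Z$ is $S$-fibrant. The tag is constant along each path
$\gamma$ and locally constant on $S$. So $S$ is a sum of seven parts, one for
each rule, and we may treat them separately. On each part, the chosen derivation
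of $u(z)$ gives premisses which are functions of $z$. They are continuous, since
their coordinates in $D$ are read off from $|u(z)|$.

\emph{Tag 0.} The derivations give $x\colon Z\to Q$, which is continuous because
$j$ is initial. So $u^*\El=x^*E$ is a weak fibration.

\emph{Tags 1--3.} The derivations give a continuous map $z\mapsto(a(z),A_z)$
from $Z$ to $U$, and so a family $A$ over $Z$. They also give a continuous map
$(z,x)\mapsto(b(z)\cdot x,B_{z,x})$ from $A$ to $U$, and so a family $B$ over
$A$. By $(*)$, both $A\to Z$ and $B\to A$ are $S$-fibrant. We conclude by
Lemmas~\ref{basic}(a), \ref{pi}(d) and~\ref{wfib} respectively.

\emph{Tags 4 and 5.} The families in the premisses are $S$-fibrant by $(*)$, and
$x$, $y$, $f_0$ and $f_1$ are continuous in $z$. We conclude by
Lemma~\ref{pathcyl}.

\emph{Tag 6.} We have a continuous $t\colon Z\to I$. Over the open set
$\{t\ne1-i\}$, the family $A_i$ is $S$-fibrant by $(*)$, and it is fibre
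equivalent to $u^*\El$ by Lemma~\ref{eqv}. We conclude by Lemma~\ref{local}.

This proves the claim. By Lemmas~\ref{basic}(c) and~\ref{eqv}, there is
therefore a continuous $\varphi\colon Z\to D$ with
\[
\varphi(k,\gamma,s)\in\Eqv(\El_{\gamma(0)},\El_{\gamma(s)}).
\]
The map $(k,\gamma,s)\mapsto(k,\tup{|\gamma|,s})$ from $Z$ to $D\times D$ is
initial, and $D$ is $T_0$. So $\varphi$ factors through a continuous function on
the image of this map. By Lemma~\ref{scott}(b) there is a $k\in D$ such that
\[
k\cdot\tup{|\gamma|,s}=\varphi(k,\gamma,s)\qquad
\text{whenever }(k,\gamma)\in S.
\]
Thus, if this $k$ trivialises every $\delta\prec\gamma$, then it trivialises
$\gamma$. By Lemma~\ref{wf} it trivialises every path.
\end{proof}

\subsection{Closure properties}
Let $\Sm$ be the class of base changes of $\El\to U$ in $\T$. By
Proposition~\ref{fibrant}, (T1) and (T2), an object of $\T/Z$ lies in $\Sm$ just
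when it is equivalent to the family $v^*\El$ for some continuous
$v\colon Z\to U$. Here $Z$ may have any weight.

\begin{Prop}\label{closed}
The class $\Sm$ contains $q$, and satisfies conditions \emph{(ii)} and
\emph{(iii)} of Definition~\ref{universe}.
\end{Prop}
\begin{proof}
Rule (0) gives a map $Q\to U$ classifying $E$. Now let $A=v^*\El$ and
$B={v'}^*\El$, with $v\colon Z\to U$ and $v'\colon A\to U$. Abstraction gives a
continuous $b\colon Z\to D$ with $b(z)\cdot x=|v'(z,x)|$. Rules (1--3), with
$a=|v|$, then give continuous maps $Z\to U$ classifying $\Sigma(A,B)$,
$\Pi(A,B)$ and $W(A,B)$. These are the composite, the dependent product and the
$W$-type, by Propositions~\ref{lccc} and~\ref{wtypes}.

The diagonal of $A$ is represented by the family $\Path(A,x,y)$ over
$A\times_ZA$, which is classified by rule (4). A span in $\T/Z$ between
classified families is represented by maps over $Z$, by (T3). These have the
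form $x\mapsto f_i(z)\cdot x$ by abstraction, and rule (5) classifies the
pushout.
\end{proof}

The purpose of rule (6) is to secure the next property.

\begin{Prop}\label{glue}
Let $Y$ be the pushout of a span $Y_0\leftarrow C\to Y_1$ in $\T_\lambda$, or
the colimit of a sequence $Y_0\to Y_1\to\cdots$ in $\T_\lambda$. If the base
change of a morphism $P\to Y$ of $\T_\lambda$ to each $Y_i$ lies in $\Sm$, then
$P\to Y$ lies in $\Sm$.
\end{Prop}
\begin{proof}
In the first case we may take $Y=\Cyl(Y_0,C,Y_1)$, of weight at most $\lambda$,
and represent $P$ by a family $F$ which is a weak fibration. The open set
$O_i=\{t\ne1-i\}$ deformation retracts onto $Y_i$. So over $O_i$ the family $F$
is fibre equivalent to $v_i^*\El$, for some $v_i\colon O_i\to U$. Let
$e_i\colon O_i\to D$ witness this as in Lemma~\ref{eqv}, and extend $|v_i|$ and
$e_i$ to $Y$ by $\emptyset$. By rule (6),
\[
y\mapsto\bigl(\tup{6,t(y),|v_0|(y),e_0(y),|v_1|(y),e_1(y)},\,F_y\bigr)
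\]
is a continuous map $Y\to U$, and it classifies $F$.

In the second case, $Y$ is the pushout of
$\coprod Y_{2n}\leftarrow\coprod Y_n\to\coprod Y_{2n+1}$. Classifying maps on
the summands of a sum combine to give one on the sum, so the first case applies.
\end{proof}

\section{Univalence}\label{sec:univalence}
It remains to replace $\El\to U$ by a univalent morphism with the same base
changes. Univalent completions were introduced for simplicial sets in
\cite{BM2}. The construction by iterated joins that we use is due to Rijke
\cite{Rijke} and, in the form for families, to Uemura
\cite[Proposition 4.7]{Uemura}. We give the argument because we need to know
that it does not leave $\Sm$.

\subsection{The univalent completion}

\begin{Prop}\label{completion}
There is a morphism $P\to Y$ of $\T_\lambda$ which is univalent in $\T$, and
whose class of base changes is $\Sm$.
\end{Prop}
\begin{proof}
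We work in $\T_\lambda$. It is essentially small and locally cartesian closed,
so in particular its colimits are stable under base change. Let $\Ob$ be the
presheaf on $\T_\lambda$ sending $Z$ to the $\infty$-groupoid of objects over
$Z$. A map $Z\to\Ob$ is thus a morphism with codomain $Z$, and it is a
monomorphism of presheaves just when that morphism is univalent. Any pullback
$Z\times_\Ob Z'$ is representable, by an object of equivalences.

Let $Y_0=U$, with the map to $\Ob$ given by $\El$. Given $Y_n\to\Ob$, let
$Y_{n+1}$ be the pushout of the two projections
\[
Y_n\xleftarrow{\ \pi_0\ }Y_n\times_\Ob Y_n\xrightarrow{\ \pi_1\ }Y_n,
\]
with coprojections $\iota_0$ and $\iota_1$. By Lemma~\ref{cube} there is a map
$Y_{n+1}\to\Ob$ which makes the pushout square a square over $\Ob$. Let $Y$ be
the colimit of the $Y_n$ along the maps $\iota_0$. Writing it as a pushout of
sums and using Lemma~\ref{cube} again, we obtain a compatible map $Y\to\Ob$.
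Let $P\to Y$ be the corresponding morphism.

By Proposition~\ref{glue} and induction, the morphism over each $Y_n$ lies in
$\Sm$, and hence so does $P\to Y$. Conversely, $\El\to U$ is a base change of
$P\to Y$. So the base changes of $P\to Y$ in $\T$ are exactly the members of
$\Sm$.

To prove univalence, fix $m$, and put $T_n=Y_m\times_\Ob Y_n$ and
$T=Y_m\times_\Ob Y$. Since $T_n=T\times_YY_n$, the object $T$ is the colimit of
the $T_n$. Work in the slice over $Y_m$. For $n\ge m$, the object $T_n$ has a
global point $\sigma$, induced by $Y_m\to Y_n$. Base change of the defining
square gives a homotopy $\iota_0\pi_0\simeq\iota_1\pi_1$ of maps
$T_n\times T_n\to T_{n+1}$. Substituting $\sigma$ for the second variable shows
that $\iota_0\colon T_n\to T_{n+1}$ factors through the terminal object. So the
sequence $(T_n)_{n\ge m}$ is interleaved with a sequence of terminal objects,
and $T\to Y_m$ is an equivalence.

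Thus the first projection $Y\times_\Ob Y\to Y$ becomes an equivalence after base
change to each $Y_m$. Passing to the colimit, it is an equivalence, and so the
diagonal $Y\to Y\times_\Ob Y$ is one too. The inclusion $\T_\lambda\subset\T$
preserves finite limits and dependent products, and hence objects of
equivalences. So $P\to Y$ is univalent in $\T$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Dependent products and $W$-types are provided by Propositions~\ref{lccc}
and~\ref{wtypes}, and pushouts by Section~\ref{sec:transport}. Given a morphism
of $\T_\lambda$, let $q$ be its sum with $\emptyset\to1$, $1\to1$ and $\N\to1$.
Each summand is a base change of $q$. By Proposition~\ref{closed}, the resulting
class $\Sm$ contains the given morphism and satisfies all three conditions of
Definition~\ref{universe}. So the morphism of Proposition~\ref{completion} is
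the required universe. Every morphism of $\T$ lies in some $\T_\lambda$.
\end{proof}

\section{Three obstructions}\label{sec:obstructions}
We finish by showing that three natural strengthenings of the preceding results
are false.

\subsection{Strict dependent products}
If the model of \cite{BG} had $\Pi$-types which were stable under substitution,
even with a merely propositional computation rule, then the function type
$X\to2$ would provide the data excluded by the next proposition. So in
Corollary~\ref{strict} one cannot keep $\Top$ itself as the category of
contexts. The proof is the classical argument against exponentials of spaces
which are not locally compact.

Let $X=(\N\times\N)\cup\{\infty\}$, where the points of $\N\times\N$ are
isolated and the sets $V_m=\{\infty\}\cup\{(i,j):i\ge m\}$ form a base at
$\infty$. Let $2=\{0,1\}$ be discrete.

\begin{Prop}
There is no space $P$ with a continuous map $\mathrm{app}\colon P\times X\to2$
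and functions $\mathrm{abs}\colon\Top(Z\times X,2)\to\Top(Z,P)$, natural in $Z$,
such that $\mathrm{app}\circ(\mathrm{abs}(f)\times1)$ is homotopic to $f$ for
every $f$.
\end{Prop}
\begin{proof}
Homotopic maps into $2$ are equal. Let $o\in P$ be the abstraction of the zero
function on $X$. By continuity, $\mathrm{app}$ vanishes on $N\times V_m$ for
some neighbourhood $N$ of $o$ and some $m$. Let $Z=\N\cup\{\infty\}$ be a
convergent sequence, and let $f$ be the characteristic function of the clopen
set $\{(j,(m,j)):j\in\N\}\subset Z\times X$. By naturality
$\mathrm{abs}(f)(\infty)=o$, so $\mathrm{abs}(f)(j)\in N$ for some $j\in\N$.
Then $f(j,(m,j))=0$, which is false.
\end{proof}

\subsection{Universes defined by size}

\begin{Prop}
No morphism of $\T$ has among its base changes all those closed embeddings which
are Hurewicz fibrations. In particular, $\T$ has no subobject classifier, and is
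not a Grothendieck $\infty$-topos.
\end{Prop}
\begin{proof}
Let $P\to Y$ be a Hurewicz fibration, and let $\kappa$ be an uncountable regular
cardinal greater than the weight of $Y$. Let $L$ be the lexicographically
ordered set $\kappa\times[0,1)$ with a greatest element $\infty$ adjoined, in
the order topology. The image of a path is a separable interval, so $\{\infty\}$
is a path component of $L$. Hence $\{\infty\}\to L$ is a Hurewicz fibration, and
a monomorphism in $\T$.

Suppose that it is fibre equivalent to $f^*P$ for some $f\colon L\to Y$. By the
choice of $\kappa$, there is an $x<\infty$ such that $f(x)$ lies in every
neighbourhood of $f(\infty)$. The function $I\to Y$ with value $f(\infty)$ at
$0$ and $f(x)$ elsewhere is then continuous. But the fibre of $P$ over
$f(\infty)$ is inhabited and that over $f(x)$ is empty, contradicting path
lifting.
\end{proof}

\subsection{Naive path spaces}
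Ordinary paths do model identity types when the fibrations lift constant paths
to constant paths \cite{AH}. That Hurewicz fibrations need not admit such
liftings goes back to Tulley \cite{Tulley}. The following shows that no other
choice of fibrations avoids the problem.

\begin{Prop}
There is a compact Hausdorff space $X$ with the following property. No
categorical model of identity types, in the sense of \cite{BG}, has $\Top$ as
its category of contexts, $X$ as a closed type, and the usual factorisation
$X\to X^I\to X\times X$ as the identity type of $X$.
\end{Prop}
\begin{proof}
Let $X\subset I^{\omega_1}$ consist of the points with at most one non-zero
coordinate. In such a model, apply the strong elimination rule to a path $q$,
with a path $p$ ending at $q(0)$ as a parameter. This gives a continuous map
$\mu\colon X^I\times_XX^I\to X^I$ such that $\mu(p,q)$ runs from $p(0)$ to
$q(1)$. The computation rule gives $\mu(p,\const)=p$.

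Let $e_\alpha$ be the unit vectors. Put $p(s)=(1-s)e_0$, and for
$0<\alpha<\omega_1$ put $q_\alpha(s)=se_\alpha$. Since $\mu(p,q_\alpha)$ ends at
$e_\alpha$, its $\alpha$-th coordinate is positive at some time $1-1/n_\alpha$,
and so its $0$-th coordinate vanishes there. Choose a sequence of distinct
indices $\alpha$ with the same value $n$ of $n_\alpha$. Along this sequence
$q_\alpha$ converges to the constant path at the origin, and so
$\mu(p,q_\alpha)$ converges to $p$. But the $0$-th coordinate of $p(1-1/n)$ is
$1/n$, a contradiction.
\end{proof}

\end{document}
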